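\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sop}{\mathbf{S}}
\newcommand{\Kop}{\mathbf{K}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[A sharp two-time Liouville theorem]
{The sharp two-time Liouville theorem for the generalized Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Escauriaza, Kenig, Ponce, and Vega showed that two solutions of a generalized
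Korteweg--de Vries equation coincide if, at two times, their difference decays
to the right like $\exp(-ax^{3/2})$ with $a$ large. We find the exact
threshold, for any pair of decay rates and any smooth nonlinearity. If the rates
are equal and the times are $T$ apart, uniqueness holds if and only if
$a\sqrt T>\frac13(2\sqrt3-3)^{-1/4}$. The threshold comes from the
Phragm\'en--Lindel\"of principle for the Laplace transform in an angle of
opening $\pi/3$. We construct nontrivial solutions of the nonlinear equation
whenever the criterion fails, the case of equality included.
\end{abstract}

\maketitle

\section*{Overview of the paper}

The problem is described in Section 1, where the uniqueness theorems appear in
Subsection \ref{ss:uniq} and the sharpness theorem in Subsection
\ref{ss:sharp}. Section \ref{sec:classical} recalls the weighted energy
estimates and attaches a decay profile to a solution. Section \ref{sec:trig}
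solves the trigonometric extremal problem behind the threshold, and Section
\ref{sec:carleman} contains an auxiliary Carleman estimate. Uniqueness is proved
in Section \ref{sec:uniq}. The counterexamples are built in Section
\ref{sec:counter}.

\section{Introduction}

\subsection{The two-time uniqueness problem and its background}
We consider the generalized Korteweg--de Vries equation
\begin{equation}\label{eq:gKdV}
u_t+u_{xxx}+f(u)_x=0,\qquad (x,t)\in\R\times[0,T],
\end{equation}
where $f:\R\to\R$ is smooth and $f(0)=f'(0)=0$. This covers the Airy, KdV,
modified KdV, and Gardner equations. By a \emph{solution} we mean a real
distributional solution with
\[
u\in C([0,T];H^1(\R)),\qquad u_x\in L^1(0,T;L^\infty(\R)).
\]
This class contains all solutions in $C([0,T];H^s(\R))$ for $s>\frac32$, as well
as the finite energy KdV solutions of \cite{KPV91}.

Hardy's uncertainty principle \cite{Hardy} says that a nonzero free Schr\"odinger
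wave cannot have too much Gaussian decay at two times. Escauriaza, Kenig, Ponce,
and Vega \cite{EKPV10} extended it, with the sharp constant, to equations with
potentials. For \eqref{eq:gKdV}, the first unique continuation theorems
concerned supports; see Saut and Scheurer \cite{SS}, Zhang \cite{Zhang},
Bourgain \cite{Bourgain}, and Kenig, Ponce, and Vega \cite{KPV03a}. The analogue
of Gaussian decay for the difference $v=u_1-u_2$ of two solutions is
\begin{equation}\label{eq:decay}
\e^{ax_+^{3/2}}v(\cdot,0)\in L^2(\R),\qquad
\e^{bx_+^{3/2}}v(\cdot,T)\in L^2(\R),
\end{equation}
where $a,b>0$ and $x_+=\max\{x,0\}$.

The closest earlier result is that of Escauriaza, Kenig, Ponce, and Vega
\cite{EKPV07}. For power nonlinearities, and for solutions with several
derivatives and a polynomial weight in $L^2$, they showed that decay of this kind
forces $u_1=u_2$ when the rates are large enough. Isaza, Linares, and Ponce
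\cite{ILP} showed that such decay persists forward in time with a decreasing
rate, so the exponent $\frac32$ is optimal and small rates do not suffice. A
survey is given in \cite{LP}. These works leave the following question open. To
our knowledge, it has not been answered even for $f=0$.

\begin{prob}\label{prob}
For which $a,b,T$ does \eqref{eq:decay} imply that $u_1=u_2$?
\end{prob}

\subsection{The evolution of the Laplace transform}
Our starting point is the method by which Hedenmalm \cite{Hed} found sharp
Liouville theorems for the Klein--Gordon equation. A Laplace transform makes the
evolution multiplicative, Young's inequality turns the bounds at the various
times into bounds on a single holomorphic function, and the opening of an angle
decides whether that function vanishes. Morgan's theorem \cite{Morgan} is a
classical relative. Let us see what the method predicts here. We put
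\[
\hat v(\zeta,t)=\int_\R\e^{\zeta x}v(x,t)\,\diff x,\qquad
\zeta=\eta+\imag\xi=r\e^{\imag\alpha},\quad \eta\ge0 .
\]
If $f=0$, then $\hat v(\zeta,t)=\e^{t\zeta^3}\hat v(\zeta,0)$. The relevant form
of Young's inequality is
\begin{equation}\label{eq:Young}
\eta x\le ax_+^{3/2}+a^*\eta^3,\qquad a^*:=\frac{4}{27a^2},
\end{equation}
with equality for $x=3a^*\eta^2$. So under \eqref{eq:decay}, the indicator
$H(\alpha)=\limsup_{r\to\infty}r^{-3}\log|\hat v(r\e^{\imag\alpha},0)|$
satisfies
\[
H(\alpha)\le a^*\cos^3\alpha,\qquad H(\alpha)\le b^*\cos^3\alpha-T\cos3\alpha .
\]
By the Phragm\'en--Lindel\"of principle, $H(\beta)+H(\beta+\frac\pi3)\ge0$
unless the function vanishes identically. This suggests the critical time
\begin{equation}\label{eq:Theta}
\Theta(a,b):=\min_{0<\beta<\pi/6}
\frac{a^*\cos^3(\beta+\frac\pi3)+b^*\cos^3\beta}{\cos3\beta}.
\end{equation}
The minimum is attained, since the quotient has negative derivative at $0$ and
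tends to $+\infty$ at $\frac\pi6$. We note that
$b^*<\Theta(a,b)<b^*+\frac18a^*$.

\subsection{The Liouville-type theorems}\label{ss:uniq}
The prediction is correct for every nonlinearity.

\begin{thm}\label{thm:main}
Let $u_1,u_2$ be solutions of \eqref{eq:gKdV} whose difference $v$ satisfies
\eqref{eq:decay}. If $T>\Theta(a,b)$, then $u_1=u_2$ on $\R\times[0,T]$.
\end{thm}

The difference solves the linear equation
\begin{equation}\label{eq:lin}
v_t+v_{xxx}+(cv)_x=0
\end{equation}
with $c=\int_0^1f'(u_2+\theta v)\,\diff\theta$. We call a coefficient $c$
\emph{admissible} if it is real and bounded, and
\[
c_x\in L^1(0,T;L^\infty(\R))\cap L^\infty(0,T;L^2(\R)+L^\infty(\R)).
\]
The coefficient above is admissible, so Theorem \ref{thm:main} is contained in
the next result. No decay of $c$ is needed, and hence perturbations of periodic
waves and kinks are covered too.

\begin{thm}\label{thm:lin}
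Let $c$ be admissible, and let $v\in C([0,T];H^1(\R))$ be a real solution of
\eqref{eq:lin} which satisfies \eqref{eq:decay}. If $T>\Theta(a,b)$, then $v=0$.
\end{thm}

We prove Theorem \ref{thm:lin} in Subsection \ref{ss:slide}. One consequence is
that a one-sided change of the data always produces a tail of exactly Airy size.

\begin{cor}\label{cor:tail}
Let $u_1\ne u_2$ be solutions of \eqref{eq:gKdV} which agree on a right
half-line at time $0$, and let $0<t\le T$. Then
$\e^{bx_+^{3/2}}(u_1-u_2)(\cdot,t)$ is in $L^2(\R)$ if $b<2/\sqrt{27t}$, and is
not if $b>2/\sqrt{27t}$.
\end{cor}

\subsection{Sharpness of the Liouville-type theorems}\label{ss:sharp}
The criterion is also necessary, for each $f$ separately.

\begin{thm}\label{thm:sharp}
If $T\le\Theta(a,b)$, then \eqref{eq:gKdV} has a solution $u\not\equiv0$, which
lies in $C([0,T];H^s(\R))$ for every $s$, such that $v=u$ satisfies
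\eqref{eq:decay}.
\end{thm}

The proof occupies Section \ref{sec:counter}. Theorems \ref{thm:main} and
\ref{thm:sharp} together solve Problem \ref{prob}. For equal rates the answer is
explicit.

\begin{cor}\label{cor:equal}
Let $a=b$. Then \eqref{eq:decay} implies $u_1=u_2$ for all pairs of solutions of
\eqref{eq:gKdV} if and only if
\[
a\sqrt T>\frac{1}{3\,(2\sqrt3-3)^{1/4}}=0.4038\ldots
\]
\end{cor}

The two corollaries are derived in Subsection \ref{ss:cors}.

\begin{rem}
The fundamental solution of the Airy equation suggests the constant
$2/\sqrt{27}=0.3849\ldots$, which turns out to be too small. In the range
$b^*<T\le\Theta(a,b)$, the solutions of Theorem \ref{thm:sharp} decay faster at
time $T$ than the fundamental solution issued at time $0$.
\end{rem}

\subsection{From the Airy equation to the nonlinear equation}
A coefficient $c$ spreads errors along the vertical lines of the $\zeta$-plane,
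so the indicator argument cannot be applied to \eqref{eq:lin}. We transfer it to
the physical side. The Legendre transforms of the sinusoids
$\gamma\sin3\alpha-t_0\cos3\alpha$ are functions $N(t)$ which solve
\begin{equation}\label{eq:ODE}
3NN''=2(1-N')(4-N').
\end{equation}
This equation is also the exact borderline for the weight
$2x^{3/2}/\sqrt{27N(t)}$ to admit a Carleman estimate. The sinusoids with given
values at the two ends of an angle of opening $\frac\pi3$ form a one-parameter
family, and we slide the corresponding weights.

Several of the tools are borrowed. The weighted energy identity is Kato's
\cite{Kato}, and the Carleman estimate follows H\"ormander's commutator method
\cite{Hor}. Improving the decay at intermediate times is the strategy of
\cite{EKPV10}, and Lemma \ref{lem:vanish} is a version of the lower bound in
\cite{EKPV07}. Comparison at a point of contact comes from the theory of
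viscosity solutions \cite{CIL}. As in \cite{Hed}, the counterexamples are inverse
Laplace transforms of an extremal function. Ours is built from the Gamma
function, in the tradition of Fuchs \cite{Fuchs}. To accommodate the
nonlinearity, we combine a frequency-dependent direction of time integration, as
in \cite{KPV03b}, with the standard $\bar\partial$-correction.

\subsection{Further questions}
For dispersion of order five or higher, and for the Zakharov--Kuznetsov
equation, a weight no longer singles out one pair of characteristic frequencies.
We do not know whether the free and the nonlinear thresholds agree in those
cases.

\section{Classical properties of the equation}\label{sec:classical}

\subsection{Weighted energy estimates}
Let $v\in C([0,T];H^1(\R))$ be a real solution of \eqref{eq:lin} with admissible
$c$. We continue $v$ to $T\le t\le T+1$ by the Airy flow, and put $c=0$ there.
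Then $c$ is admissible and \eqref{eq:lin} holds on $[0,T+1]$. The norm of $L^2$
is written $\|\cdot\|$. Since $H^1(\R)\subset L^\infty(\R)$, we have for almost
all $t$
\begin{equation}\label{eq:mult}
\|c_x(\cdot,t)g\|\le C(\|g\|+\|g'\|),\qquad g\in H^1(\R).
\end{equation}
If $W=W(x)$ is smooth, and bounded together with its derivatives, mollification
in $x$ justifies Kato's identity
\begin{equation}\label{eq:Kato}
\frac{\diff}{\diff t}\int Wv^2\,\diff x+3\int W'v_x^2\,\diff x
=\int(W'''+cW'-c_xW)v^2\,\diff x .
\end{equation}
With $W=1$ this gives $\|v(t)\|\le C\|v(t')\|$ for all $t,t'$. In particular, $v$
vanishes identically if it vanishes at one time. We write
\[
E=v^2+v_x^2+v_{xx}^2 .
\]

\begin{lem}\label{lem:energy}
Let $\eta\ge1$, $0\le t_1<t_2\le T+1$, and $\e^{\eta x}v(t_1)\in L^2$. For each
compact interval $I\subset(t_1,t_2)$,
\[
\sup_{t_1\le t\le t_2}\|\e^{\eta x}v(t)\|^2
+\int_I\int_\R\e^{2\eta x}E\,\diff x\,\diff t
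\le C\e^{2(t_2-t_1)\eta^3+C\eta}\|\e^{\eta x}v(t_1)\|^2,
\]
where $C$ is independent of $\eta$.
\end{lem}

\begin{proof}
The weights $W=\e^{2\eta x}/(1+\delta\e^{2\eta x})$ satisfy
$0\le W'\le2\eta W$ and $|W'''|\le8\eta^3W$. We apply Gronwall's inequality to
\eqref{eq:Kato} and let $\delta\to0^+$. This shows that $w=\e^{\eta x}v$ is in
$L^\infty_tL^2_x\cap L^2_tH^1_x$, and that \eqref{eq:Kato} remains true for
$W=\e^{2\eta x}$. It then reads
\[
\frac{\diff}{\diff t}\|w\|^2+6\eta\|w_x\|^2
=2\eta^3\|w\|^2+\int(2\eta c-c_x)w^2\,\diff x,
\]
which gives the asserted bounds for $v$ and $v_x$.

Next, let $\theta\in C_c^\infty(t_1,t_2)$ equal $1$ on $I$. Then
\[
\big(\partial_t+(\partial_x-\eta)^3\big)(\theta w)
=\theta'w-\theta c(w_x-\eta w)-\theta c_xw=:G .
\]
The symbol of this operator has real part $3\eta\xi^2-\eta^3$. By Plancherel's
theorem in $(x,t)$, we get
$3\eta\|\theta w_{xx}\|\le\eta^3\|\theta w\|+\|G\|$. Together with
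\eqref{eq:mult}, this gives the bound for $v_{xx}$.
\end{proof}

\subsection{The decay profile}
Suppose now that $v$ satisfies \eqref{eq:decay}.

\begin{defn}
For $0<t<T+1$, let $\lambda(t)$ be the supremum of all $\mu\ge0$ such that
\[
\int_{t-\delta}^{t+\delta}\int_0^\infty\e^{2\mu x^{3/2}}E\,\diff x\,\diff t'
<\infty\quad\text{for some }\delta>0 .
\]
The \emph{decay profile} of $v$ is $n(t):=\lambda(t)^*$, where $\infty^*=0$.
\end{defn}

The sets $\{\lambda>\mu\}$ are open, so $n$ is upper semicontinuous.

\begin{lem}\label{lem:forward}
We have $n(t)\le a^*+t$ for $0<t<T+1$, and $n(t)\le b^*+t-T$ for $T<t<T+1$.
Moreover, $\e^{\mu x_+^{3/2}}v(t)\in L^2$ if $\mu^*>a^*+t$.
\end{lem}

\begin{proof}
By \eqref{eq:Young}, $\|\e^{\eta x}v(0)\|\le C\e^{a^*\eta^3}$. Fix $t_2>t$, and
define $\nu>0$ by $\nu^*=a^*+t_2$. For large integers $j$, we use Lemma
\ref{lem:energy} with $t_1=0$ and $\eta=(j/3\nu^*)^{1/2}$. If $I$ is a small
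neighborhood of $t$, we obtain
\[
\int_j^{j+1}v(x,t)^2\,\diff x+\int_I\int_j^{j+1}E\,\diff x\,\diff t'
\le C\exp\big(-2\nu j^{3/2}+C\sqrt j\big).
\]
Summing over $j$ and letting $t_2\to t$ gives the first and the last claims. For
the second, start from $t_1=T$.
\end{proof}

\section{A trigonometric extremal problem}\label{sec:trig}

\subsection{The Legendre transform of a sinusoid}
For $\gamma>0$ and $t_0\in\R$, we put
\begin{equation}\label{eq:N}
N(t)=N_{\gamma,t_0}(t):=\max_{0<\alpha<\pi/2}
\frac{(t-t_0)\cos3\alpha+\gamma\sin3\alpha}{\cos^3\alpha}.
\end{equation}
In terms of $p=\tan\alpha$, the quotient is
$(t-t_0)(1-3p^2)+\gamma(3p-p^3)$. It has exactly one positive critical point,
which is the maximum point. We denote the corresponding angle by $\alpha(t)$. It
is determined by
\begin{equation}\label{eq:crit}
t-t_0=\frac\gamma2\Big(\frac1p-p\Big)=\gamma\cot2\alpha(t).
\end{equation}
At this point we find that
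\begin{equation}\label{eq:Nform}
N=\frac{\gamma(1+p^2)^2}{2p}\ge\gamma,\qquad N'=1-3p^2,\qquad
N''=\frac{12p^3}{\gamma(1+p^2)}>0 .
\end{equation}
Hence $N$ is smooth and strictly convex, and it solves \eqref{eq:ODE}, both sides
being $18p^2(1+p^2)$. For $\zeta=\eta+\imag\xi=r\e^{\imag\alpha}$ with
$|\alpha|\le\frac\pi2$, we write
\[
\Psi(\zeta)=r^3(\gamma\sin3|\alpha|-t_0\cos3\alpha).
\]
Then \eqref{eq:N} says that for $\eta>0$,
\begin{equation}\label{eq:dual}
\Psi(\zeta)\le N(t)\eta^3-t\re\zeta^3,\qquad
\text{with equality if }|\alpha|=\alpha(t).
\end{equation}

\subsection{The two sides of the threshold}

\begin{lem}\label{lem:above}
Suppose $T>\Theta(a,b)$. There is a nonempty open interval $J\subset(0,T)$ with
the following property. For each $t_*\in J$, there are an $\epsilon$ with
$0<\epsilon<\min\{1,t_*\}$ and a family $N_\gamma=N_{\gamma,t_0(\gamma)}$,
depending continuously on $\gamma>0$, such that for all $\gamma$,
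\begin{equation}\label{eq:ends}
(1-\epsilon)N_\gamma(\epsilon)>a^*+\epsilon,\qquad
(1-\epsilon)N_\gamma(T+\epsilon)>b^*+\epsilon,
\end{equation}
while $N_\gamma(t)\to t-t_*$ as $\gamma\to0^+$ for each $t>t_*$.
\end{lem}

\begin{proof}
Let $\beta$ be a minimum point in \eqref{eq:Theta}. The interval
\[
J=\Big(\frac{a^*\cos^3(\beta+\frac\pi3)}{\cos3\beta},\;
T-\frac{b^*\cos^3\beta}{\cos3\beta}\Big)
\]
has length $T-\Theta(a,b)>0$. For $t_*\in J$, put
$t_0(\gamma)=t_*+\gamma\tan3\beta$. Testing \eqref{eq:N} with
$\alpha=\beta+\frac\pi3$ and with $\alpha=\beta$, we get
\[
N_\gamma(t)\ge\frac{(t_*-t)\cos3\beta}{\cos^3(\beta+\frac\pi3)},\qquad
N_\gamma(t)\ge\frac{(t-t_*)\cos3\beta}{\cos^3\beta}.
\]
The right-hand sides do not depend on $\gamma$. The first exceeds $a^*$ at $t=0$,
and the second exceeds $b^*$ at $t=T$. So \eqref{eq:ends} holds for small
$\epsilon$. Finally, if $t>t_*$ and $\gamma\to0^+$, then \eqref{eq:crit} shows
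that $p\to0$ and $\gamma/(2p)\to t-t_*$. The limit follows from
\eqref{eq:Nform}.
\end{proof}

\begin{lem}\label{lem:below}
If $T\le\Theta(a,b)$, there are $\gamma>0$ and $t_0\in\R$ such that
$N(0)\le a^*$ and $N(T)\le b^*$.
\end{lem}

\begin{proof}
Put $A=a^*T/\Theta(a,b)$ and $B=b^*T/\Theta(a,b)$, and let $\beta$ be a minimum
point in \eqref{eq:Theta}. Then
\[
A\cos^3(\alpha+\tfrac\pi3)+B\cos^3\alpha-T\cos3\alpha
\]
vanishes together with its derivative at $\alpha=\beta$. Choose real numbers
$\gamma,t_0$ such that the same is true of
$(T-t_0)\cos3\alpha+\gamma\sin3\alpha-B\cos^3\alpha$. Adding the two functions
and shifting the variable by $\frac\pi3$, we see that
$-t_0\cos3\alpha+\gamma\sin3\alpha-A\cos^3\alpha$ vanishes together with its
derivative at $\beta+\frac\pi3$.

So the quotient in \eqref{eq:N} has a critical point in $(0,\frac\pi2)$ with
value $B$ when $t=T$, and one with value $A$ when $t=0$. A critical value equals
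$\gamma(1+p^2)^2/(2p)$ whatever the sign of $\gamma$. Hence $\gamma>0$, and then
$N(0)=A\le a^*$ and $N(T)=B\le b^*$.
\end{proof}

\section{An auxiliary Carleman estimate}\label{sec:carleman}

\subsection{The estimate for the Airy operator}
Let $Q$ be a compact rectangle in the $(X,t)$-plane, and let $\varphi$ be real
and smooth near $Q$, with $\eta:=\varphi_X>0$. We put
\[
\sigma=\frac{\eta^3+\varphi_t}{3\eta},\qquad
q[\varphi]=\varphi_{tt}+6(\eta^2-\sigma)\varphi_{Xt}
+9(\eta^2+\sigma)^2\varphi_{XX}.
\]
For $R\ge1$, we write $Q_R=\{(x,t):(x/R,t)\in Q\}$ and
$\Phi(x,t)=R^{3/2}\varphi(x/R,t)$.

\begin{prop}\label{prop:carleman}
If $q[\varphi]>0$ on $Q$, there is a constant $C$ such that for all large $R$
and all real smooth $V$ with support in the interior of $Q_R$,
\[
\sum_{j=0}^2R^{\frac34-\frac j2}\|\e^\Phi\partial_x^jV\|
\le C\|\e^\Phi(\partial_t+\partial_x^3)V\| .
\]
\end{prop}

\begin{proof}
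Put $X=x/R$, $h=R^{-3/2}$, and $D=h\partial_X=R^{-1/2}\partial_x$. Further, let
$w=\e^\Phi V$ and $\|w\|_*=\|w\|+\|Dw\|+\|D^2w\|$. We have
\[
h\e^\Phi(\partial_t+\partial_x^3)V
=\big(h\partial_t-\varphi_t+(D-\eta)^3\big)w=(\Sop+\Kop)w-h^2\eta_{XX}w,
\]
where
\[
\Sop=-3D\eta D-\eta^3-\varphi_t,\qquad
\Kop=h\partial_t+D^3+\tfrac32(\eta^2D+D\eta^2)
\]
are symmetric and antisymmetric, respectively. Since $\e^\Phi D^jV=(D-\eta)^jw$,
it is enough to prove that $h\|w\|_*^2\le C\|(\Sop+\Kop)w\|^2$ for small $h$.

As $\eta>0$, we can estimate first $Dw$ from $\langle\Sop w,w\rangle$, and then
$D^2w$ from $\Sop w$. This gives
\begin{equation}\label{eq:ell}
\|w\|_*\le C(\|\Sop w\|+\|w\|).
\end{equation}
Writing $z$ in place of $D$, the leading symbols of $\Sop$ and
$\Kop-h\partial_t$ are
\[
s=-3\eta z^2-\eta^3-\varphi_t=-3\eta(z^2+\sigma),\qquad k=z^3+3\eta^2z .
\]
So $h^{-1}[\Sop,\Kop]$ has the leading symbol
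\[
-s_t+s_zk_X-s_Xk_z
=\varphi_{tt}+6(\eta^2+z^2)\varphi_{Xt}+9(\eta^2-z^2)^2\varphi_{XX}.
\]
This is a quadratic polynomial in $z^2$ whose value at $z^2=-\sigma$ is
$q[\varphi]$. Dividing it by $s$, we obtain smooth functions $b_0,b_1$ such that
\[
[\Sop,\Kop]=hq[\varphi]+h(b_0+b_1D^2)\Sop+h^2\sum_{j=0}^4r_jD^j,
\]
where the $r_j$ and their derivatives are bounded uniformly in $h$. After at most
two integrations by parts in each term, it follows that
\begin{align*}
\|(\Sop+\Kop)w\|^2&\ge\|\Sop w\|^2+\langle[\Sop,\Kop]w,w\rangle\\
&\ge\|\Sop w\|^2+h\,\min_Qq[\varphi]\,\|w\|^2-Ch\|\Sop w\|\,\|w\|_*
-Ch^2\|w\|_*^2 .
\end{align*}
By \eqref{eq:ell}, the last two terms are absorbed when $h$ is small, and what
remains is at least a positive constant times $h\|w\|_*^2$.
\end{proof}

\subsection{A local estimate for solutions}
We return to the function $v$ of Section \ref{sec:classical}, satisfying
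\eqref{eq:decay}.

\begin{cor}\label{cor:local}
Suppose $Q\subset\R\times(0,T+1)$, and that $\varphi_X>0$ and $q[\varphi]>0$ on
$Q$. If $Q'$ is a compact rectangle in the interior of $Q$, then for large $R$,
\[
\iint_{Q'_R}\e^{2\Phi}E\,\diff x\,\diff t
\le CR^{1/2}\iint_{Q_R\setminus Q'_R}\e^{2\Phi}E\,\diff x\,\diff t .
\]
\end{cor}

\begin{proof}
Let $\chi$ be smooth, supported in the interior of $Q$, and equal to $1$ on $Q'$.
Put $V=\chi(x/R,t)v$. Then $(\partial_t+\partial_x^3)V=-(cV)_x+G$, where $G$
vanishes outside $Q_R\setminus Q_R'$ and $|G|^2\le CE$. By Lemma
\ref{lem:energy} and mollification, Proposition \ref{prop:carleman} applies to
$V$. By \eqref{eq:mult} with $g=\e^\Phi V$,
\[
\|\e^\Phi(cV)_x\|\le C\big(\|\e^\Phi V_x\|+R^{1/2}\|\e^\Phi V\|\big),
\]
and this term is absorbed by the left-hand side of the Carleman estimate when $R$
is large.
\end{proof}

\section{Uniqueness in the case $T>\Theta(a,b)$}\label{sec:uniq}

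\subsection{A differential inequality for the decay profile}

\begin{lem}\label{lem:touch}
Let $0<t_1<T+1$, and let $m$ be smooth and positive near $t_1$. If $n\le m$ near
$t_1$ and $n(t_1)=m(t_1)$, then $3mm''\ge2(1-m')(4-m')$ at $t_1$.
\end{lem}

\begin{proof}
Define $\mu(t)>0$ by $\mu^*=m$. Then $\mu\le\lambda$ near $t_1$, with equality at
$t_1$. For the weight $\mu(t)X^{3/2}$ we have $\eta^2=X/(3m)$ and
$\sigma=\frac13\eta^2(1-m')$. Therefore
\begin{align*}
q[\mu X^{3/2}]&=\frac{\mu X^{3/2}}{12m^2}
\big(9m'^2-6mm''-6m'(2+m')+(4-m')^2\big)\\
&=\frac{\mu X^{3/2}}{6m^2}\big(2(1-m')(4-m')-3mm''\big).
\end{align*}
Suppose that this is positive at $t_1$. Then Corollary \ref{cor:local} applies to
\[
\varphi=\mu(t)X^{3/2}-(X-1)^4-(t-t_1)^4,
\]
with small rectangles $Q'\subset Q\subset\{\frac12\le X\le\frac32\}$ centered at
$(1,t_1)$. There is an $\epsilon>0$ such that
$\varphi\le(\mu(t)-\epsilon)X^{3/2}-2\epsilon$ on $Q\setminus Q'$.

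By compactness and the definition of $\lambda$, the function
$\exp(2(\mu(t)-\epsilon)x^{3/2})E$ is integrable over $x>0$ and the time interval
of $Q$. Consequently,
\[
\iint_{Q'_R}\e^{2\Phi}E\,\diff x\,\diff t\le CR^{1/2}\e^{-4\epsilon R^{3/2}}.
\]
If $\delta>0$ is small, then
$\varphi+\epsilon\ge(\mu(t_1)+\frac\epsilon2)X^{3/2}$ for $1\le X\le1+\delta$ and
$|t-t_1|\le\delta$. Thus
\[
\int_{t_1-\delta}^{t_1+\delta}\int_R^{(1+\delta)R}
\e^{2(\mu(t_1)+\epsilon/2)x^{3/2}}E\,\diff x\,\diff t
\le CR^{1/2}\e^{-2\epsilon R^{3/2}}.
\]
Summing over $R=(1+\delta)^j$, we get
$\lambda(t_1)\ge\mu(t_1)+\frac\epsilon2$, a contradiction.
\end{proof}

\subsection{Solutions with vanishing profile}

\begin{lem}\label{lem:vanish}
If $n=0$ on a nonempty open interval $J\subset(0,T)$, then $v=0$.
\end{lem}

\begin{proof}
Fix $t_1\in J$, and put $\varphi=X+X^2-(t-t_1)^2$. At $(0,t_1)$ we have
$\varphi_X=1$ and $q[\varphi]=30$. So for small $\delta\le\frac14$, Corollary
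\ref{cor:local} applies to the squares $Q'$ and $Q$ centered at $(0,t_1)$ with
half-sides $\delta$ and $2\delta$. We may assume that $Q\subset\R\times J$. We
split $Q\setminus Q'$ in two parts.

Where $X\ge\frac14\delta^2$, we have $\Phi\le Mx^{3/2}-R^{3/2}$ for some $M$
independent of $R$. Since $\lambda=\infty$ on $J$, this part contributes
$O(\e^{-2R^{3/2}})$ to the integral.

Where $X<\frac14\delta^2$, either $X<-\delta$ or $|t-t_1|>\delta$, and in both
cases $\varphi\le-\frac12\delta^2$. By Lemma \ref{lem:energy} with $\eta=1$, the
integral of $E$ over $Q_R$ is $O(\e^{2R})$. Altogether,
\[
\iint_{Q'_R}\e^{2\Phi}E\,\diff x\,\diff t\le C\exp(-\delta^2R^{3/2}+3R).
\]
For $|x|\le L$ and $|t-t_1|\le\frac12\delta$, we have
$\Phi\ge-LR^{1/2}-\frac14\delta^2R^{3/2}$. Letting $R\to\infty$ with $L$ fixed,
we see that $E=0$ on this set. Hence $v(t_1)=0$, and so $v=0$ by
\eqref{eq:Kato}.
\end{proof}

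\subsection{Sliding the barriers}\label{ss:slide}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $J$ be as in Lemma \ref{lem:above}. Fix $t_*\in J$, with the associated
$\epsilon$ and $N_\gamma$, and put
\[
m_\gamma=N_\gamma-\epsilon\gamma,\qquad
d(\gamma)=\max_{\epsilon\le t\le T+\epsilon}\big(n(t)-m_\gamma(t)\big).
\]
The maximum is attained because $n$ is bounded and upper semicontinuous, and $d$
is continuous. By \eqref{eq:Nform},
$m_\gamma\ge(1-\epsilon)N_\gamma\ge(1-\epsilon)\gamma$. Hence $d(\gamma)<0$ for
large $\gamma$.

Suppose that $d(\gamma)=0$ for some $\gamma$. By Lemma \ref{lem:forward} and
\eqref{eq:ends}, we have $n<m_\gamma$ at both endpoints, so $m_\gamma$ touches
$n$ from above at an interior point. But $N_\gamma''>0$, so \eqref{eq:ODE} gives
\[
3m_\gamma m_\gamma''<3N_\gamma N_\gamma''=2(1-m_\gamma')(4-m_\gamma'),
\]
which contradicts Lemma \ref{lem:touch}.

Thus $d(\gamma)<0$ for all $\gamma>0$. Letting $\gamma\to0^+$, we get
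$n(t)\le t-t_*$ for $t_*<t<T$. For a given $t\in J$, we may let $t_*$ increase to
$t$. Hence $n=0$ on $J$, and Lemma \ref{lem:vanish} shows that $v=0$.
\end{proof}

\section{Counterexamples in the case $T\le\Theta(a,b)$}\label{sec:counter}

Throughout this section, $\gamma$, $t_0$, and $N$ are as in Lemma
\ref{lem:below}, and $\mu(t)>0$ is defined by $\mu(t)^*=N(t)$. Then
$\mu(0)\ge a$ and $\mu(T)\ge b$. It is therefore enough to find a nontrivial
solution with
\begin{equation}\label{eq:goal}
|u(x,t)|\le C(1+x)^{-1}\e^{-\mu(t)x^{3/2}},\qquad x\ge0,\quad0\le t\le T .
\end{equation}

\subsection{The extremal holomorphic function}
For $\re\zeta\ge0$, put $Z=\gamma\zeta^3/\pi$ and
$\log Z=\log(\gamma/\pi)+3\log\zeta$, with the principal branch of $\log\zeta$.
We define
\[
F(\zeta)=\frac{\exp(Z-Z\log Z-t_0\zeta^3)}{(1+\zeta)^2\,\Gamma(1-Z)} .
\]
This function is holomorphic in the right half-plane, continuous up to the
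boundary, and real on the positive axis, with $F(0)=1$. Its zeros are the points
$(\pi j/\gamma)^{1/3}$, $j=1,2,\ldots$

\begin{lem}\label{lem:F}
We have $|F(\zeta)|\le C(1+|\zeta|)^{-7/2}\e^{\Psi(\zeta)}$ for $\re\zeta\ge0$.
For each $\delta>0$, the reverse inequality holds, with another constant, when
$|\arg\zeta|\ge\delta$.
\end{lem}

\begin{proof}
By symmetry, we may assume that $\arg\zeta\ge0$. Write
$G=\e^{Z-Z\log Z}/\Gamma(1-Z)$. If $\delta\le\arg\zeta\le\frac\pi2$, then
$\log(-Z)=\log Z-\imag\pi$ has imaginary part in $[3\delta-\pi,\frac\pi2]$.
Stirling's formula gives $G\sim(-2\pi Z)^{-1/2}\e^{-\imag\pi Z}$ as
$\zeta\to\infty$. If $0\le\arg\zeta\le\frac\pi6$, the reflection formula gives
\[
G=\pi^{-1}\Gamma(Z)\,\e^{Z-Z\log Z}\sin\pi Z
=O\big(|Z|^{-1/2}|\e^{-\imag\pi Z}|\big).
\]
Since $|\e^{-\imag\pi Z-t_0\zeta^3}|=\e^{\Psi(\zeta)}$, the lemma follows.
\end{proof}

For $f=0$, the inverse Laplace transform of $\e^{t\zeta^3}F(\zeta)$ is already a
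solution of the required kind. In general the nonlinear term would destroy the
decay at time $T$, and the initial datum has to be corrected.

\subsection{The inhomogeneous Airy equation}
Let $Y$ be the Banach space of real $g\in C([0,T];L^2(\R))$ with
\[
\|g\|_Y=\sup_{0\le t\le T}\big\|\e^{\frac32\mu(t)x_+^{3/2}}g(\cdot,t)\big\|<\infty .
\]
We write $U(t)=\e^{-t\partial_x^3}$ for the Airy group. If $k$ and
$\e^{\eta x}k$ are in $L^2$ and $t\ge0$, then $U(t)k$ has the Laplace transform
$\e^{t\zeta^3}\hat k(\zeta)$ on $\re\zeta=\eta$, by the Paley--Wiener theorem for
a strip. In particular,
\begin{equation}\label{eq:smooth}
\|\e^xU(t)\partial_xk\|\le Ct^{-1/2}\|\e^xk\|,\qquad0<t\le T .
\end{equation}

\begin{prop}\label{prop:inverse}
There is a linear map $(\epsilon,g)\mapsto\phi$, from $\R\times Y$ to real
functions, with the following properties.

\noindent{\rm(a)} $\e^x\phi\in L^2$, and
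$\|\phi\|_{H^s}\le C_s(|\epsilon|+\|g\|_Y)$ for all $s$.

\noindent{\rm(b)} The Fourier transform satisfies
$|\hat\phi(0)-\epsilon|\le C\|g\|_Y$.

\noindent{\rm(c)} The function
$w(t)=U(t)\phi-\int_0^tU(t-s)\partial_xg(s)\,\diff s$ satisfies
\[
|w(x,t)|\le C(|\epsilon|+\|g\|_Y)(1+x)^{-1}\e^{-\mu(t)x^{3/2}},
\qquad x\ge0,\quad 0\le t\le T .
\]
\end{prop}

\begin{proof}
Fix $\eta_0$ with $0<\eta_0<(\pi/\gamma)^{1/3}$. By \eqref{eq:Young} with
$\sqrt2\,\mu(s)<\frac32\mu(s)$ in place of $a$, and the Cauchy--Schwarz
inequality, we have for $\eta=\re\zeta\ge\frac12\eta_0$
\begin{equation}\label{eq:ghat}
|\hat g(\zeta,s)|+\|\e^{\eta x}g(s)\|\le C\|g\|_Y\,\e^{N(s)\eta^3/2}.
\end{equation}
The function $\hat g(\zeta,s)$ is jointly continuous, and holomorphic in $\zeta$,
for $\eta>0$.

\emph{Step 1: a starting time for each frequency.}
For $\eta>0$, let $\tau_0(\zeta)$ be the point of $[0,T]$ where the strictly
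convex function $s\mapsto N(s)\eta^3-s\re\zeta^3$ is smallest. By
\eqref{eq:crit} and \eqref{eq:dual}, with $\alpha=\arg\zeta$,
\[
\tau_0(\zeta)=\begin{cases}
T,&|\alpha|\le\alpha(T),\\
t_0+\gamma\cot2|\alpha|,&\alpha(T)\le|\alpha|\le\alpha(0),\\
0,&|\alpha|\ge\alpha(0).
\end{cases}
\]
Put $\tau=\chi(\eta)\tau_0$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ for
$\eta\le\frac12\eta_0$, and $\chi=1$ for $\eta\ge\eta_0$. Then $\tau$ is
Lipschitz continuous. Its gradient is supported in the union of the compact set
$\{\frac12\eta_0\le\eta\le\eta_0,\ |\alpha|\le\alpha(0)\}$ and the set
\[
\Sigma=\{\eta\ge\eta_0,\ \alpha(T)\le|\alpha|\le\alpha(0)\}.
\]
The function $F$ has no zeros in either set.

\emph{Step 2: the initial datum.}
We define, with $\diff A$ denoting area measure,
\[
\rho(\zeta)=\frac{\zeta\,\e^{-\tau(\zeta)\zeta^3}\,\hat g(\zeta,\tau(\zeta))}
{F(\zeta)}\,\bar\partial\tau(\zeta),\qquad
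\mathcal C(\zeta)=\frac1\pi\int\frac{\rho(\omega)}{\zeta-\omega}\,\diff A(\omega).
\]
On $\Sigma$, equality holds in \eqref{eq:dual} for $t=\tau(\zeta)$, and
$|\zeta|\le C\eta$. So \eqref{eq:ghat}, Lemma \ref{lem:F}, and $N\ge\gamma$ give
$|\rho|\le C\|g\|_Y\,\eta^{9/2}\e^{-\gamma\eta^3/2}$ there. Hence $\rho$ is
bounded and integrable. It follows that $\mathcal C$ is continuous, with
$|\mathcal C|\le C\|g\|_Y$ and $\bar\partial\mathcal C=\rho$. Now put
\[
\hat\phi(\zeta)=F(\zeta)\big(\epsilon+\mathcal C(\zeta)\big)
-\int_0^{\tau(\zeta)}\zeta\,\e^{-s\zeta^3}\hat g(\zeta,s)\,\diff s .
\]
The $\bar\partial$-derivatives of the two terms cancel, so $\hat\phi$ is
holomorphic in the right half-plane. It is continuous up to the boundary and
commutes with complex conjugation.

The integral term vanishes for $\eta\le\frac12\eta_0$ and for
$|\alpha|\ge\alpha(0)$. So by Lemma \ref{lem:F}, we have
$|\hat\phi|\le C(|\epsilon|+\|g\|_Y)\e^{-\gamma|\xi|^3/2}$ in each strip
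$0\le\eta\le\eta_1$. By Cauchy's theorem,
\[
\phi(x)=\frac1{2\pi}\int_\R\e^{-(\eta+\imag\xi)x}\hat\phi(\eta+\imag\xi)\,\diff\xi
\]
is independent of $\eta\ge0$. This real function has the Laplace transform
$\hat\phi$, and (a) and (b) follow.

\emph{Step 3: the decay.}
For $\eta\ge\eta_0$,
\[
\hat w(\zeta,t)=\e^{t\zeta^3}F(\zeta)\big(\epsilon+\mathcal C(\zeta)\big)
+\int_{\tau(\zeta)}^t\zeta\,\e^{(t-s)\zeta^3}\hat g(\zeta,s)\,\diff s .
\]
We claim that
\begin{equation}\label{eq:L1}
\int_\R|\hat w(\eta+\imag\xi,t)|\,\diff\xi
\le C(|\epsilon|+\|g\|_Y)\,\eta^{-2}\e^{N(t)\eta^3}.
\end{equation}
For the first term, this follows from Lemma \ref{lem:F} and \eqref{eq:dual}. In
the second, $s$ lies between $t$ and the minimum point of Step 1. By convexity,
\[
(t-s)\re\zeta^3\le(N(t)-N(s))\eta^3 .
\]
Let $\Lambda=2\tan\alpha(0)$. By \eqref{eq:ghat}, the frequencies
$|\xi|\le\Lambda\eta$ contribute at most
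$C\|g\|_Y\,\eta^2\exp((N(t)-\frac\gamma2)\eta^3)$.

If $|\xi|>\Lambda\eta$, then $\tau=0$, so $s\le t$. Moreover,
$\re\zeta^3=\eta^3-3\eta\xi^2\le N'(0)\eta^3-\eta\xi^2$ by \eqref{eq:Nform}.
Since $N$ is convex,
\[
(t-s)\re\zeta^3\le(N(t)-N(s))\eta^3-(t-s)\eta\xi^2 .
\]
The $L^2$ norm of $\xi\e^{-(t-s)\eta\xi^2}$ is at most $C(t-s)^{-3/4}$. By the
Cauchy--Schwarz inequality, Plancherel's theorem, and \eqref{eq:ghat}, these
frequencies contribute at most
$C\|g\|_Y\exp((N(t)-\frac\gamma2)\eta^3)$. This proves \eqref{eq:L1}.

Fourier inversion now gives
$|w(x,t)|\le C(|\epsilon|+\|g\|_Y)\eta^{-2}\e^{N(t)\eta^3-\eta x}$. The choice
$\eta=\max\{\eta_0,(x/3N(t))^{1/2}\}$ yields (c).
\end{proof}

\subsection{The nonlinear equation}
We use the classical local theory \cite{Kato} in the following form. If
$\|\phi\|_{H^2}$ is small enough, depending on $f$ and $T$, then \eqref{eq:gKdV}
has a solution $u\in C([0,T];H^2)$ with $u(0)=\phi$ and
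$\sup_t\|u(t)\|_{H^2}\le2\|\phi\|_{H^2}$. If also $\phi\in H^s$ with $s>2$, then
$u\in C([0,T];H^s)$. By \eqref{eq:Kato}, two such solutions satisfy
$\|u(t)-\tilde u(t)\|\le C\|\phi-\tilde\phi\|$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\epsilon>0$ be small, and let $g\in Y$ with $\|g\|_Y\le\epsilon$. Let $\phi$
and $w$ be given by Proposition \ref{prop:inverse}, and let $u$ be the solution
of \eqref{eq:gKdV} with datum $\phi$. We put
\[
\mathcal G(g)=1_{\{x<0\}}f(u)+1_{\{x>0\}}f(w).
\]
By \eqref{eq:smooth}, $\e^xw\in C([0,T];L^2)$. As $w$ is bounded for $x>0$, it
follows that $\mathcal G(g)\in C([0,T];L^2)$.

For small $y,\tilde y$, we have
$|f(y)-f(\tilde y)|\le C(|y|+|\tilde y|)|y-\tilde y|$. The weight in $Y$ equals
$1$ for $x<0$, and for $x>0$ a product of two functions as in Proposition
\ref{prop:inverse}(c) decays at the rate $2\mu(t)>\frac32\mu(t)$. By the
linearity in that proposition and the estimates for $u$ above,
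\[
\|\mathcal G(g)\|_Y\le C\epsilon^2,\qquad
\|\mathcal G(g)-\mathcal G(\tilde g)\|_Y\le C\epsilon\|g-\tilde g\|_Y .
\]
So for small $\epsilon$, the map $\mathcal G$ has a fixed point $g$, and
$\|g\|_Y\le C\epsilon^2$.

For this $g$, the functions $w$ and $u$ have the same initial datum, and
\[
w(t)-u(t)=-\int_0^tU(t-s)\partial_x\big[1_{\{x>0\}}(f(w)-f(u))(s)\big]\,\diff s .
\]
By Lemma \ref{lem:energy}, applied to $v=u$, the quantity
$y(t)=\|\e^x(w(t)-u(t))\|$ is bounded. By \eqref{eq:smooth}, it satisfies
$y(t)\le C\int_0^t(t-s)^{-1/2}y(s)\,\diff s$. Hence $y=0$, that is, $u=w$.

Thus $u$ satisfies \eqref{eq:goal}, and it lies in $C([0,T];H^s)$ for all $s$.
Finally, $\hat\phi(0)=\epsilon+O(\epsilon^2)\ne0$, so $u$ is nontrivial.
\end{proof}

\subsection{Derivation of the corollaries}\label{ss:cors}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
The first condition in \eqref{eq:decay} holds for every $a$. If $b^*>t$, the
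claim follows from the last assertion of Lemma \ref{lem:forward}, whose proof
uses only that condition. If $b^*<t$, then $\Theta(a,b)<b^*+\frac18a^*<t$ for
large $a$. Membership in $L^2$ would then give $u_1=u_2$ on $[0,t]$ by Theorem
\ref{thm:main}, and hence on $[0,T]$ by \eqref{eq:Kato}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equal}]
Put $\theta=\beta+\frac\pi6$ and $y=\tan\theta$. Then
\[
\frac{\cos^3(\beta+\frac\pi3)+\cos^3\beta}{\cos3\beta}
=\frac{3\sqrt3}{4}\,\frac{\cos\theta}{\sin3\theta}
=\frac{3\sqrt3}{4}\,\frac{1+y^2}{y(3-y^2)},\qquad \frac1{\sqrt3}<y<\sqrt3 .
\]
The minimum occurs when $y^4+6y^2=3$, that is, when $y^2=2\sqrt3-3$, and it
equals $3/(4y)$. Hence $\Theta(a,a)=\frac19a^{-2}(2\sqrt3-3)^{-1/2}$. It remains
to apply Theorem \ref{thm:main}, and Theorem \ref{thm:sharp} with $u_1=u$ and
$u_2=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain} J. Bourgain, \emph{On the compactness of the support of
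solutions of dispersive equations}. Internat. Math. Res. Notices (1997), no. 9,
437--447.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to
viscosity solutions of second order partial differential equations}. Bull. Amer.
Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{EKPV07} L. Escauriaza, C. E. Kenig, G. Ponce, L. Vega, \emph{On
uniqueness properties of solutions of the $k$-generalized KdV equations}. J.
Funct. Anal. \textbf{244} (2007), 504--535.

\bibitem{EKPV10} L. Escauriaza, C. E. Kenig, G. Ponce, L. Vega, \emph{The sharp
Hardy uncertainty principle for Schr\"odinger evolutions}. Duke Math. J.
\textbf{155} (2010), 163--187.

\bibitem{Fuchs} W. H. J. Fuchs, \emph{A generalization of Carlson's theorem}. J.
London Math. Soc. \textbf{21} (1946), 106--110.

\bibitem{Hardy} G. H. Hardy, \emph{A theorem concerning Fourier transforms}. J.
London Math. Soc. \textbf{8} (1933), 227--231.

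\bibitem{Hed} H. Hedenmalm, \emph{Liouville phenomenon for the Klein-Gordon
equation in $1+1$ dimensions}. arXiv:2603.03868.

\bibitem{Hor} L. H\"ormander, \emph{Linear partial differential operators}.
Springer, Berlin, 1963.

\bibitem{ILP} P. Isaza, F. Linares, G. Ponce, \emph{On decay properties of
solutions of the $k$-generalized KdV equation}. Comm. Math. Phys. \textbf{324}
(2013), 129--146.

\bibitem{Kato} T. Kato, \emph{On the Cauchy problem for the (generalized)
Korteweg-de Vries equation}. Adv. Math. Suppl. Stud. \textbf{8}, Academic Press,
1983, 93--128.

\bibitem{KPV91} C. E. Kenig, G. Ponce, L. Vega, \emph{Well-posedness of the
initial value problem for the Korteweg-de Vries equation}. J. Amer. Math. Soc.
\textbf{4} (1991), 323--347.

\bibitem{KPV03a} C. E. Kenig, G. Ponce, L. Vega, \emph{On the unique
continuation of solutions to the generalized KdV equation}. Math. Res. Lett.
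\textbf{10} (2003), 833--846.

\bibitem{KPV03b} C. E. Kenig, G. Ponce, L. Vega, \emph{On unique continuation
for nonlinear Schr\"odinger equations}. Comm. Pure Appl. Math. \textbf{56}
(2003), 1247--1262.

\bibitem{LP} F. Linares, G. Ponce, \emph{On unique continuation for non-local
dispersive models}. arXiv:2112.04443.

\bibitem{Morgan} G. W. Morgan, \emph{A note on Fourier transforms}. J. London
Math. Soc. \textbf{9} (1934), 187--192.

\bibitem{SS} J.-C. Saut, B. Scheurer, \emph{Unique continuation for some
evolution equations}. J. Differential Equations \textbf{66} (1987), 118--139.

\bibitem{Zhang} B.-Y. Zhang, \emph{Unique continuation for the Korteweg-de Vries
equation}. SIAM J. Math. Anal. \textbf{23} (1992), 55--71.

\end{thebibliography}

\end{document}
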